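\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=35truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\adj}{\mathrm{adj}}

\title[A relative Durfee inequality]{A relative Durfee inequality and its application to degenerations of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in a linear deformation of an isolated hypersurface singularity in $n\ge 3$ variables, the Milnor number drops by at least $n!$ times the number of adjoint conditions imposed on the ideal of the deformation.
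The unit ideal gives Durfee's strong inequality in every dimension.
As a corollary, the Hodge exponents of any one-parameter smoothing are majorized by the vanishing orders of its critical values.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R=\CC\{x_1,\ldots,x_n\}$ be the ring of convergent power series in $n\ge 3$ variables and $\mm$ its maximal ideal.
Let $f\in\mm^2$ define an isolated singularity $X=\{f=0\}$ with Milnor number $\mu(f)$.
Take a resolution $\pi\colon Y\to X$ and denote by $\omega$ the residue of $dx_1\wedge\cdots\wedge dx_n/f$.
The {\em adjoint ideal} $\adj(f)$ consists of all $h\in R$ such that $h\omega$ is holomorphic on $Y$.
Its colength is the geometric genus $p_g(f)$.
For an ideal $\bb\subset R$, we put
$$
p_g(f,\bb):=\dim\ \bb/(\bb\cap\adj(f)).
$$
This is the number of independent adjoint conditions on the elements of $\bb$, and $p_g(f,R)=p_g(f)$.

We study linear deformations $f_z=f+z_1g_1+\cdots+z_rg_r$ of $f$.
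By $\mu(f_z)$ we mean the Milnor number of the hypersurface $\{f_z=0\}$ at the origin, which is $0$ if $f_z(0)\neq 0$.
The main result bounds the jump of this number from below.

\begin{thm}\label{main}
Let $g_1,\ldots,g_r$ be arbitrary elements of $R$ and $\bb$ the ideal they generate.
Then we have
\begin{equation}\label{maineq}
\mu(f)-\mu(f_z)\ge n!\,p_g(f,\bb)
\end{equation}
for general $z\in\CC^r$.
\end{thm}

The constant $n!$ is best possible (Example~\ref{homog}).
If the left hand side of \eqref{maineq} vanishes, then each $g_i$ is integral over the Jacobian ideal by L\^e--Saito \cite{LeSa} and Teissier \cite{Te}, and hence belongs to $\adj(f)$.
Theorem~\ref{main} shows that $g_i\in\adj(f)$ as long as the jump is less than $n!$, and that each adjoint condition violated by $\bb$ costs a further $n!$.

Let us describe the relation to Durfee's conjectures \cite{Dur}.
For hypersurface surface singularities, they concern the signature $\sigma$ of the Milnor fiber and read as follows.

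\smallskip

\noindent
(Weak) $\sigma\le 0$.

\smallskip

\noindent
(Strong) $6p_g\le\mu$.

\smallskip

\noindent
(Semicontinuity) $\sigma$ does not decrease under small deformations.

\smallskip

\noindent
The first was proved by Koll\'ar--N\'emethi \cite{KoNe}.
Enokizono \cite{En} deduced the second from a slope equality for plane curve fibrations, provided that the exceptional set of the minimal resolution has non-negative Euler number.
The strong conjecture and its higher-dimensional form $n!\,p_g\le\mu$ have recently been established in general.
We refer to Liu--Yau--Zhang \cite{LYZ}, who prove the sharper inequality conjectured by Yau, and to \cite[\S1.2]{LYZ} for the work of J.~Liu, Tang and Du.
The third conjecture was disproved by Kerner--N\'emethi \cite{KeNe1}.
The quantity $\mu-n!\,p_g$ is not upper semicontinuous either.
Indeed, $x_1^3+x_2^3+x_3^3+z(x_1+x_2)^2$ is of type $E_6$ for $z\ne0$, so that $p_g$ drops by $1$ while $\mu$ drops only by $2$.
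Theorem~\ref{main} says that the strong inequality does have a relative version, once the drop of $p_g$ is replaced by $p_g(f,\bb)$.
The known inequality $n!\,p_g\le \mu$ is the case $\bb=R$, which our argument recovers for all $n\ge3$ at once.

Proper ideals give finer information.
Let $f(t,x_2,\ldots,x_n)=0$ be a one-parameter smoothing of an isolated hypersurface singularity with Milnor number $\mu_0$, where $t$ is the parameter.
The $\mu_0$ critical values of $f(t,\cdot)$, counted with multiplicities, are Puiseux series in $t$.
Let $q_1\ge\cdots\ge q_{\mu_0}$ be their orders, that is, the polar quotients of $f$ with respect to $t$ (cf.\ \cite{Te2}).
Next, make a base change $t=s^m$ with $m$ sufficiently divisible, and write
$$
\CC\{s,x_2,\ldots,x_n\}/\adj\bigl(f(s^m,x)\bigr)\simeq\bigoplus_i\CC[s]/(s^{m\lambda_i}),\qquad \lambda_1\ge\lambda_2\ge\cdots.
$$
We call the $\lambda_i$ the {\em Hodge exponents} of the smoothing.
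They compare the relative canonical forms of the family with those of its semistable model.
We extend both sequences by zeros.
The following is an inequality of Newton--Hodge type (cf.\ \cite{Ma}).

\begin{thm}\label{polygon}
For any such smoothing and any integer $l\ge1$, we have
$$
\lambda_1+\lambda_2+\cdots+\lambda_l\le\frac{1}{n!}\,(q_1+q_2+\cdots+q_{n!\,l}).
$$
\end{thm}

Durfee's inequality for $f(s^m,x)$ compares only the total sums.
For $f=h(x)-t$, that comparison is the non-strict form of the bound on the spectral genus of $h$ proposed by Eriksson--Freixas i Montplet \cite{ErFr} (cf.\ \cite[Corollary~3]{LYZ}).
Theorem~\ref{polygon} shows that the $l$ largest exponents are already controlled by the $n!\,l$ critical values which vanish fastest.

We outline the proof of Theorem~\ref{main}.
In \S1, we consider ideals $\ii_j$ generated by numerators of derivatives of a negative power of $f$.
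They are elementary variants of the Hodge ideals of Musta\c{t}\u{a}--Popa \cite{MuPo}, and their colength grows like $\mu(f)j^n/n!$.
By differentiating with respect to the parameters $z_i$, we bound the image of $\bb^j$ in $R/\ii_j$ by the jump of $\mu$.
We would like to use this bound in characteristic $p$ for $j=p-1$, but the colength of $\ii_j$ may increase under reduction.
We therefore pass in \S2 to ideals $\vv_j$ defined by logarithmic operators.
Their colengths have the same leading term in both characteristics, and so the bound survives by semicontinuity.
In \S3, we relate $\vv_{p-1}$ to the adjoint ideal by the Cartier operator.
The idea of counting Frobenius coefficients on the first blow-up, and the Eulerian numbers which result from it, are due to Du and to Liu--Yau--Zhang (see \cite[\S\S1.2--1.3]{LYZ}).
The new points are the use of the parameter directions and the passage between the two characteristics, which replaces their computation of Euler characteristics.

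In \S4, we prove a more precise form of Theorem~\ref{main}.
In \S5, we deduce Theorem~\ref{polygon} and two further corollaries.
All our results concern hypersurfaces.
We have not been able to prove the conjecture of Kerner--N\'emethi \cite{KeNe2} which extends the strong inequality to complete intersections (see Remark~\ref{icis}).

\section{Pole order filtration}

We first fix some notation.
Choose the resolution $\pi\colon Y\to X$ so that it is an isomorphism off the origin and $\mm\OO_Y=\OO_Y(-Z)$ for a divisor $Z$.
For $i\in\mathbb{Z}$, put
$$
\JJ_i:=\{h\in R\mid h\omega\in H^0(Y,\omega_Y(-iZ))\},\qquad L(i):=\dim\ \bb/(\bb\cap\JJ_i).
$$
The $\JJ_i$ form a decreasing sequence of ideals of finite colength, with $\JJ_0=\adj(f)$.
Let $\delta$ be the value of $\mu(f)-\mu(f_z)$ for general $z$.

By finite determinacy, we may choose coordinates in which $f$ is a polynomial.
Replacing the $g_i$ by Taylor polynomials of high degree changes neither $\delta$ nor the numbers $L(i)$ for $i\le n$.
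Thus we assume until the end of \S4 that $f$ and the $g_i$ are polynomials.
We take $\pi$ to be algebraic over an affine neighborhood $U\subset\CC^n$ of the origin in which $X$ has no other singular point.
After a general linear change of coordinates, the function $t:=x_1$ vanishes along each exceptional divisor with exactly the multiplicity of $Z$.
Then we have
\begin{equation}\label{Jeq}
\mm\JJ_i\subset\JJ_{i+1},\qquad (\JJ_{i+1}:t)=\JJ_i .
\end{equation}

Let $\mathcal{D}$ be the ring of differential operators of $R$ and $\mathcal{D}_j$ the set of operators of order at most $j$.
Fix an integer $c\ge0$ such that $f^{-c-1}$ generates the holonomic $\mathcal{D}$-module $R[1/f]$.
For $j\ge c$, we define
$$
\ii_j=\ii_j(f):=\bigl(f^{j+1}\partial^{\alpha}f^{-c-1}\ \big|\ |\alpha|\le j-c\bigr)\subset R .
$$
The aim of this section is the following estimate.

\begin{prop}\label{char0}
We have $\dim\,(\bb^j+\ii_j)/\ii_j\le\delta\, j^n/n!+O(j^{n-1})$.
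\end{prop}

Put $\OO_X:=R/(f)$, $\mathcal{H}:=R[1/f]/R$ and $P_j:=Rf^{-j-1}/R$.
Let $J\subset\OO_X$ be the ideal generated by the $\partial_af$.
We identify $\bigoplus_jP_j/P_{j-1}$ with $\OO_X[y]$ by sending $(-1)^jj!f^{-j-1}$ to $y^j$.
Then the symbol $\xi_a$ of $\partial_a$ acts as the multiplication by $(\partial_af)y$.

Let $\mu'$ be the Milnor number of a general hyperplane section of $X$.
We use two classical facts.
First, the multiplicity of $J$ is $\mu(f)+\mu'$ (\cite[Chapter~II]{Te}).
Second, the cotangent space $T_0^*\CC^n$ has multiplicity $\mu'$ in the characteristic cycle of $\mathcal{H}$.
Indeed, this cycle is that of the perverse sheaf $\CC_X[n-1]$.
The multiplicity in question is therefore the number of vanishing cycles of a general linear function on $X$ (\cite{Gi1}), and the Milnor fiber of this function is that of the hyperplane section.

\begin{lem}\label{growth}
Let $G_j\subset P_j$ $(j\ge c)$ be $R$-submodules such that $G_c=P_c$ and $\mathcal{D}_1G_j\subset G_{j+1}$, with equality for large $j$.
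Here $c\ge0$ may be arbitrary.
Then we have
$$
\dim P_j/G_j\ge\mu(f)\,j^n/n!+O(j^{n-1}),
$$
and equality holds if $\bigcup_jG_j=\mathcal{H}$.
\end{lem}

\begin{proof}
For $j>c$, let $K_j$ and $C_j$ be the kernel and the cokernel of $G_j/G_{j-1}\to P_j/P_{j-1}=\OO_Xy^j$.
There is an exact sequence
\begin{equation}\label{snake}
0\to K_j\to P_{j-1}/G_{j-1}\to P_j/G_j\to C_j\to0 .
\end{equation}
The graded $R[\xi]$-module $\bigoplus_{j>c}G_j/G_{j-1}$ is finitely generated.
Hence its image in degree $j$ contains $J^{j-c}y^j$ and is contained in $J^{j-c'}y^j$ for some constant $c'$.
It follows that
$$
\dim C_j=(\mu(f)+\mu')\,j^{n-1}/(n-1)!+O(j^{n-2}),
$$
and all the terms of \eqref{snake} have finite length by induction on $j$.

The image is supported on the closure of the conormal bundle of $X\setminus\{0\}$, which does not contain $T^*_0\CC^n$.
On the other hand, $\bigoplus_jK_j$ is a finitely generated $R[\xi]$-module supported on $T_0^*\CC^n$.
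Its length at the generic point of $T_0^*\CC^n$ is thus the multiplicity $m_0$ of $T_0^*\CC^n$ in the characteristic cycle of $\bigcup_jG_j$.
Hence
$$
\dim K_j=m_0\,j^{n-1}/(n-1)!+O(j^{n-2}).
$$
We have $m_0\le\mu'$, with equality if $\bigcup_jG_j=\mathcal{H}$.
Summing up the lengths in \eqref{snake}, we obtain the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{char0}]
Since $R/\ii_j\simeq P_j/\mathcal{D}_{j-c}P_c$, Lemma~\ref{growth} gives
\begin{equation}\label{colength}
\dim R/\ii_j=\mu(f)\,j^n/n!+O(j^{n-1}).
\end{equation}
This settles the case where $\mu(f_z)=0$ for general $z$.
We assume from now on that $f_z\in\mm^2$ for all $z$.

Regard $F:=f+\sum_iz_ig_i$ as a function on $\CC^n\times\CC^r$.
Let $\mathcal{G}_j\subset\OO F^{-j-1}/\OO$ be the subsheaf obtained by applying to $F^{-c-1}$ all differential operators in $(x,z)$ of order at most $j-c$.
This is a good filtration of a holonomic module.
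Let $\Lambda$ be its characteristic variety, and let $\xi,\eta$ be the fiber coordinates dual to $x,z$.
Since $\Lambda$ is conic and Lagrangian, the form $\sum\xi_adx_a+\sum\eta_idz_i$ vanishes on the smooth part of any subvariety of $\Lambda$.
If a component of $\Lambda\cap\{\xi=0\}$ dominates $\CC^r$, then the $dz_i$ are generically independent on it, and so $\eta=0$ on it.
Thus $\Lambda\cap\{\xi=0\}$ lies in the zero section over a dense open subset $S\subset\CC^r$.
This means that
$$
\mathcal{G}_{j+1}=\mathcal{G}_j+\sum_a\partial_{x_a}\mathcal{G}_j
$$
holds over $S$ for large $j$.

For a general $z\in S$, let $G_j\subset Rf_z^{-j-1}/R$ be the $R$-module generated by the restriction of $\mathcal{G}_j$ to the fiber over $z$.
These modules satisfy the assumptions of Lemma~\ref{growth} for $f_z$.
Clearly $G_j$ contains $\mathcal{D}_{j-c}f_z^{-c-1}$.
Since $F$ is linear in $z$, the derivative $\partial_z^{\alpha}F^{-c-1}$ is a non-zero constant multiple of $g^{\alpha}F^{-c-1-|\alpha|}$.
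Hence $G_j$ also contains $\bb^{j-c}f_z^{-j-1}$.
Defining $\ii_j(f_z)$ with the same integer $c$, we get
\begin{equation}\label{generic}
\dim R/(\ii_j(f_z)+\bb^j)\ge\mu(f_z)\,j^n/n!+O(j^{n-1}).
\end{equation}

For each pair $(j,l)$, the number $\dim R/(\ii_j(f_z)+\bb^j+\mm^l)$ is the corank of a matrix whose entries are polynomials in $z$.
We choose $z$ very general, so that all these coranks are minimal.
Then the left hand side of \eqref{generic} is at most $\dim R/(\ii_j+\bb^j)$ for every $j$.
Subtracting this from \eqref{colength}, we obtain the proposition.
\end{proof}

\section{Logarithmic operators}

Put $\mathcal{D}^{\log}_j:=\sum_{|\alpha|\le j}\mm^{|\alpha|}\partial^{\alpha}$.
The Leibniz rule shows that $\mathcal{D}^{\log}_i\mathcal{D}^{\log}_j\subset\mathcal{D}^{\log}_{i+j}$.
We define
$$
\vv_j:=f^{j+1}\,\mathcal{D}^{\log}_j f^{-1}=\sum_{|\alpha|\le j}\mm^{|\alpha|}\,f^{j+1}\partial^{\alpha}f^{-1}\subset R .
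$$
This ideal has finite colength, since $X$ is smooth off the origin.
Let $e$ be the multiplicity of the ideal $\mm J\subset\OO_X$.
In this section, we turn Proposition~\ref{char0} into a {\em lower} bound for a colength, which is the kind of statement that survives reduction modulo $p$.

\begin{prop}\label{logprop}
There is an integer $a\ge0$ such that
$$
\dim R/(\vv_j+t^{j+a}\bb^j)\ge(e-\delta)\,j^n/n!+O(j^{n-1}).
$$
\end{prop}

We need the following theorem of Ginsburg (\cite[Appendix~A]{Gi2}; see also \cite{WuZh}).
Let $E$ be a normal crossing divisor on a smooth variety $B$, let $\iota\colon B\setminus E\to B$ be the inclusion, and let $\mathcal{M}$ be a regular holonomic algebraic $\mathcal{D}$-module on $B\setminus E$.
Denote by $\mathcal{D}_B(\log E)$ the sheaf of rings generated by $\OO_B$ and $T_B(-\log E)$.
If $\mathcal{V}\subset\iota_*\mathcal{M}$ is a coherent $\mathcal{D}_B(\log E)$-submodule which restricts to $\mathcal{M}$, then its characteristic variety in the logarithmic cotangent bundle is the closure of the characteristic variety of $\mathcal{M}$.

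\begin{lem}\label{loggrowth}
We have $\dim R/\vv_j\ge e\,j^n/n!+O(j^{n-1})$.
\end{lem}

\begin{proof}
We work algebraically over $U$, which does not affect the lengths.
Let $B\to U$ be the blow-up of the origin, $E$ its exceptional divisor and $\widetilde{X}$ the proper transform of $X$.
Let $\mathcal{M}$ be the restriction of $\OO_U[1/f]/\OO_U$ to $U\setminus\{0\}=B\setminus E$.
Let $\mathcal{V}_j\subset\iota_*\mathcal{M}$ be the coherent subsheaf obtained by applying to $f^{-1}$ the sections of $\mathcal{D}_B(\log E)$ of order at most $j$, and put $W_j:=H^0(B,\mathcal{V}_j)$.
The sheaf $T_B(-\log E)$ is generated by the vector fields $x_a\partial_b$, and hence $W_j$ contains $\mathcal{D}_j^{\log}f^{-1}$.
Since $P_j$ has depth $n-1\ge2$, we also have $W_j\subset P_j$.
Thus it suffices to estimate $\dim P_j/W_j$ from below.

Taking the coefficient of the highest pole along $X\setminus\{0\}$, we get an exact sequence
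$$
0\to\mathcal{K}_j\to\mathcal{V}_j/\mathcal{V}_{j-1}\to(\mm J)^j\OO_{\widetilde{X}}\to0 .
$$
Here $\mathcal{K}=\bigoplus_j\mathcal{K}_j$ is a coherent graded module over $\mathrm{Sym}\,T_B(-\log E)$ which vanishes off $E$.
By Ginsburg's theorem, the support of $\bigoplus_j\mathcal{V}_j/\mathcal{V}_{j-1}$ is the closure of the conormal bundle of $X\setminus\{0\}$.
This is an $n$-dimensional variety with no component lying over $E$.
Hence the projectivized support of $\mathcal{K}$ is a projective scheme of dimension at most $n-2$, and we have $h^0(\mathcal{K}_j)=O(j^{n-2})$.

It follows that the kernel of $W_j/W_{j-1}\to P_j/P_{j-1}\simeq\OO_X$ has dimension $O(j^{n-2})$.
The image of this map lies in the integral closure of $(\mm J)^j$, which by Rees's theorem is contained in $(\mm J)^{j-c''}$ for a constant $c''$.
Thus the cokernel has dimension at least $e\,j^{n-1}/(n-1)!+O(j^{n-2})$.
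Applying the sequence \eqref{snake} to $W_j$ and summing over $j$, we obtain the lemma.
\end{proof}

\begin{lem}\label{shift}
There is an integer $a\ge0$ such that $t^{j+a}\ii_j\subset\vv_j$ for all $j\ge c$.
\end{lem}

\begin{proof}
Choose $a$ with $t^a\in\vv_c$, that is, $t^af^{-c-1}\in\mathcal{D}_c^{\log}f^{-1}$.
By the Leibniz rule, the operator $t^{|\alpha|+a}\circ\partial^{\alpha}\circ t^{-a}$ belongs to $\mathcal{D}^{\log}_{|\alpha|}$.
Applying it to $t^af^{-c-1}$, we get $t^{|\alpha|+a}\partial^{\alpha}f^{-c-1}\in\mathcal{D}^{\log}_jf^{-1}$ whenever $|\alpha|\le j-c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{logprop}]
By Lemma~\ref{shift}, the multiplication by $t^{j+a}$ maps $(\bb^j+\ii_j)/\ii_j$ onto $(t^{j+a}\bb^j+\vv_j)/\vv_j$.
The assertion now follows from Proposition~\ref{char0} and Lemma~\ref{loggrowth}.
\end{proof}

\section{Reduction modulo $p$}

Choose an integer $a'\ge0$ with $t^{a'}\in\JJ_0$ and a minimal reduction $\mathfrak{p}\subset\mm J$.
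The latter is a parameter ideal of colength $e$, because $\OO_X$ is Cohen--Macaulay.
We spread out $f$, the $g_i$, $\mathfrak{p}$, $\pi$ and $Z$ over a finitely generated subring $\Gamma\subset\CC$.
Let $k$ be the residue field of a closed point of $\mathrm{Spec}\,\Gamma$.
It is a finite field, and its characteristic $p$ can be taken arbitrarily large.

Put $R_k:=k[x]_{(x)}$.
We define the ideals $\bb$, $\vv_j$, $\JJ_i$ of $R_k$ and the numbers $L_k(i)$ by the same formulas as before.
This makes sense for $\vv_j$, since $f^{j+1}\partial^{\alpha}f^{-1}$ is a polynomial with integer coefficients in $f$ and its derivatives.
By generic flatness, after localizing $\Gamma$ once, the following hold for every closed point:
the reduction of $X$ is smooth off the origin,
the reduction of $\pi$ is a resolution on which $Z$ and $t$ have the properties stated in \S1,
$t^{a'}\in\JJ_0$,
$\mathfrak{p}$ is a parameter ideal of colength $e$ contained in $\mm J$,
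and $L_k(i)=L(i)$ for $-2\le i\le n$.
In particular, \eqref{Jeq} holds in $R_k$ for all $i$.

Let $I:=\{0,1,\ldots,p-1\}^n$.
In this section we show the following, in which the implied constant does not depend on the closed point.

\begin{prop}\label{modp}
Put $u_0:=(n-2)(p-1)-a-a'$.
Then we have
$$
\sum_{\beta\in I}L_k\left(\left\lceil\frac{u_0-|\beta|}{p}\right\rceil\right)\le\delta\,\frac{p^n}{n!}+O(p^{n-1}).
$$
\end{prop}

\begin{lem}\label{transfer}
The image of $t^{p-1+a}\bb^{p-1}$ in $R_k/\vv_{p-1}$ has dimension at most $\delta\,p^n/n!+O(p^{n-1})$.
\end{lem}

\begin{proof}
Since derivations commute with the multiplication by $f^p$, we have
\begin{equation}\label{vp}
\vv_{p-1}=\sum_{|\alpha|<p}\mm^{|\alpha|}\,\partial^{\alpha}f^{p-1}.
\end{equation}
For $i=|\alpha|<p$, we have
$$
\partial^{\alpha}f^{p-1}\equiv(-1)^i\,i!\,f^{p-1-i}\prod_b(\partial_bf)^{\alpha_b}\pmod{f^{p-i}},
$$
and $i!$ is a unit.
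Filter $R_k/\vv_{p-1}$ by the powers of $f$.
The graded piece generated by $f^{p-1-i}$ is a quotient of $\OO_X/(\mm J)^i$, and hence of $\OO_X/\mathfrak{p}^i$.
Therefore
\begin{equation}\label{upper}
\dim R_k/\vv_{p-1}\le\sum_{i=0}^{p-1}e\binom{i+n-2}{n-1}=e\binom{p+n-2}{n}.
\end{equation}

On the other hand, for all $j$ and $l$, the colength of $\vv_j+t^{j+a}\bb^j+\mm^l$ is the corank of a matrix with entries in $\Gamma$.
It can only increase when we pass from $\CC$ to $k$.
This requires no further localization of $\Gamma$, so that we may take $j=p-1$.
Proposition~\ref{logprop} then yields
$$
\dim R_k/(\vv_{p-1}+t^{p-1+a}\bb^{p-1})\ge(e-\delta)\,p^n/n!+O(p^{n-1}).
$$
Subtracting this from \eqref{upper}, we obtain the lemma.
\end{proof}

Any $h\in R_k$ can be written uniquely as $h=\sum_{\beta\in I}x^{\beta}h_{\beta}^{\,p}$ with $h_\beta\in R_k$.
For $u\in\mathbb{Z}$, we define
$$
B^u:=\{h\in R_k\mid h_{\beta}\in\JJ_{\lceil(u-|\beta|)/p\rceil}\ \text{for all}\ \beta\in I\}.
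$$

\begin{lem}\label{Blem}
The $B^u$ form a decreasing sequence of ideals with the following properties.

\smallskip

\noindent
$(\mathrm{i})$ $\mm B^u\subset B^{u+1}$, $(B^{u+1}:t)=B^u$ and $\partial_bB^u\subset B^{u-1}$ for all $b$.

\smallskip

\noindent
$(\mathrm{ii})$ $\JJ_0f^{p-1}\subset B^{(n-1)(p-1)}$.
\end{lem}

\begin{proof}
Clearly the $B^u$ are decreasing $R_k^p$-submodules.
Let us multiply a term $x^{\beta}h_{\beta}^p$ by $x_b$ and replace $u$ by $u+1$.
If $\beta_b<p-1$, then $|\beta|$ increases by one, and neither the coefficient nor the index $\lceil(u-|\beta|)/p\rceil$ changes.
If $\beta_b=p-1$, then $|\beta|$ decreases by $p-1$, the coefficient becomes $x_bh_{\beta}$, and the index increases by one.
Distinct terms remain distinct.
Thus the first two assertions of (i) follow from \eqref{Jeq}, and in particular $B^u$ is an ideal.
The third one holds because $\partial_b$ lowers $|\beta|$ by one and multiplies $h_{\beta}$ by an element of $\mathbb{F}_p$.

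To prove (ii), let $C$ be the Cartier operator on rational forms of top degree.
On the affine space, it sends $h\,dx$ to $h_{\gamma}\,dx$, where $\gamma=(p-1,\ldots,p-1)$.
Hence we have
$$
C\left(x^{\gamma-\beta}h\,\frac{dx}{f}\right)=\frac{C(x^{\gamma-\beta}hf^{p-1}dx)}{f}=(hf^{p-1})_{\beta}\,\frac{dx}{f}.
$$
Since $C$ commutes with the residue along the smooth part of $X$, we get $C(x^{\gamma-\beta}h\,\omega)=(hf^{p-1})_{\beta}\,\omega$.
On the smooth variety $Y$, the operator $C$ preserves regular forms and is $p^{-1}$-linear.
Therefore it maps $\omega_Y(-iZ)$ into $\omega_Y(-\lfloor i/p\rfloor Z)$.
If $h\in\JJ_0$, then $x^{\gamma-\beta}h\in\JJ_{n(p-1)-|\beta|}$.
Thus $(hf^{p-1})_{\beta}$ belongs to $\JJ_i$ for
$$
i=\left\lfloor\frac{n(p-1)-|\beta|}{p}\right\rfloor=\left\lceil\frac{(n-1)(p-1)-|\beta|}{p}\right\rceil,
$$
which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{modp}]
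Put $u_1:=(n-1)(p-1)-a'=u_0+(p-1+a)$.
Since $t^{a'}\in\JJ_0$, Lemma~\ref{Blem} shows that $f^{p-1}\in B^{u_1}$.
By \eqref{vp} and Lemma~\ref{Blem}~(i), we then have $\vv_{p-1}\subset B^{u_1}$.

Let $\bb^{[p]}\subset\bb^{p-1}$ be the ideal generated by the $g_i^p$.
It consists of those $h$ for which every $h_{\beta}$ lies in $\bb$.
As $k$ is perfect, the sum in the proposition is equal to $\dim\ \bb^{[p]}/(\bb^{[p]}\cap B^{u_0})$.
By Lemma~\ref{Blem}~(i), the multiplication by $t^{p-1+a}$ embeds this space into the image of $t^{p-1+a}\bb^{p-1}$ in $R_k/B^{u_1}$.
The latter is a quotient of the space estimated in Lemma~\ref{transfer}.
\end{proof}

\section{Lower bound of the jump}

We return to characteristic zero.
For $0\le i\le n-1$, let $A(n,i)$ be the Eulerian number, that is, the number of permutations of $n$ letters with exactly $i$ descents.
We have $A(n,i)=A(n,n-1-i)$.
By a classical result of Laplace, $A(n,i)/n!$ is the volume of the part of the cube $[0,1]^n$ on which the sum of the coordinates lies between $i$ and $i+1$.
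Theorem~\ref{main} is a consequence of the following statement.

\begin{thm}\label{euler}
For general $z\in\CC^r$, we have
$$
\mu(f)-\mu(f_z)\ge\sum_{i=0}^{n-1}A(n,i)\,L(i-1).
$$
\end{thm}

\begin{proof}
For large $p$, all the indices in Proposition~\ref{modp} lie between $-2$ and $n$, so that we may replace $L_k$ by $L$.
As $p\to\infty$, the points $\beta/p$ become equidistributed in the cube and $u_0/p$ tends to $n-2$.
Hence the proportion of those $\beta\in I$ with $\lceil(u_0-|\beta|)/p\rceil=i-1$ tends to
$$
A(n,n-1-i)/n!=A(n,i)/n!
$$
for $0\le i\le n-1$.
We divide the inequality of Proposition~\ref{modp} by $p^n/n!$ and pass to the limit.
\end{proof}

\begin{lem}\label{convex}
The function $L$ is non-decreasing and convex on $\mathbb{Z}$.
\end{lem}

\begin{proof}
The difference $L(i+1)-L(i)$ is the dimension of $(\bb\cap\JJ_i)/(\bb\cap\JJ_{i+1})$.
By \eqref{Jeq}, the multiplication by $t$ maps this space injectively to $(\bb\cap\JJ_{i+1})/(\bb\cap\JJ_{i+2})$.
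\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $L$ to $\mathbb{R}$ by linear interpolation.
By symmetry, the mean of $i-1$ with respect to the weights $A(n,i)/n!$ is $(n-3)/2\ge0$.
From Theorem~\ref{euler}, Lemma~\ref{convex} and Jensen's inequality, we get
$$
\mu(f)-\mu(f_z)\ge n!\,L\left(\frac{n-3}{2}\right)\ge n!\,L(0)=n!\,p_g(f,\bb).
$$
\end{proof}

\begin{exa}\label{homog}
Let $f$ be homogeneous of degree $d\ge n$ and $\bb=R$.
For $-1\le i\le n-2$, we have $\JJ_i=\mm^{d-n+1+i}$ and $L(i)=\binom{d+i}{n}$.
Then Theorem~\ref{euler} holds with equality, by Worpitzky's identity
$$
(d-1)^n=\sum_{i=0}^{n-1}A(n,i)\binom{d-1+i}{n}.
$$
Letting $d\to\infty$, we see that the constant $n!$ in Theorem~\ref{main} cannot be increased.
The same holds for any fixed ideal $\bb\supset \mm^l$, because $\mu(f_z)$ and $p_g(f)-p_g(f,\bb)$ stay bounded if the $g_i$ include all monomials of degree $l$.
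\end{exa}

\begin{rem}\label{icis}
The proof rests on the fact that the lower bound in Lemma~\ref{loggrowth} and the upper bound \eqref{upper} have the same leading term.
For a complete intersection $\{f_1=\cdots=f_l=0\}$ with $l\ge2$, the Cartier operator leads to the ring $R_k/(f_1^p,\ldots,f_l^p)$.
Its graded pieces involve truncated symmetric powers of the Jacobian module, and we know no matching pair of bounds for them.
This is where the argument stops short of the conjecture in \cite{KeNe2}.
\end{rem}

\section{Hodge exponents of degenerations}

In this section, we apply Theorem~\ref{main} to particular deformations.
We begin with the situation of Theorem~\ref{polygon}.
Take $m\ge2$ such that all the $mq_b$ are integers, and put $f_m:=f(s^m,x_2,\ldots,x_n)$.
Since the fibers over $s\neq0$ are smooth, $f_m$ defines an isolated singularity.
We write $y_+:=\max\{y,0\}$.

\begin{lem}\label{hinge}
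For any $\kappa\in\frac1m\mathbb{Z}_{\ge0}$, we have
$$
n!\sum_i(\lambda_i-\kappa)_+\le\sum_b(q_b-\kappa)_+ .
$$
\end{lem}

\begin{proof}
Consider the deformation $f_m+zs^{m\kappa}$.
By the definition of the Hodge exponents, we have
$$
p_g\bigl(f_m,(s^{m\kappa})\bigr)=m\sum_i(\lambda_i-\kappa)_+ .
$$
The polar curve $\{\partial_2f_m=\cdots=\partial_nf_m=0\}$ does not move with $z$.
Its local ring is a free $\CC\{s\}$-module of rank $\mu_0$, on which $f_m$ acts with eigenvalues of orders $mq_1,\ldots,mq_{\mu_0}$.
By Teissier's formula (\cite[Chapter~II]{Te}), the intersection number of a hypersurface through the origin with its polar curve is the sum of its Milnor number and that of its section by $s=0$.
Computing this intersection number as the order of a determinant, we get
$$
\mu(f_m)+\mu_0=m\sum_bq_b,\qquad \mu(f_m+zs^{m\kappa})+\mu_0=m\sum_b\min\{q_b,\kappa\}
$$
for $\kappa>0$ and general $z$.
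Thus the jump of the Milnor number is $m\sum_b(q_b-\kappa)_+$ if $\kappa>0$.
If $\kappa=0$, it is $\mu(f_m)\le m\sum_bq_b$.
In both cases the lemma follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polygon}]
Apply Lemma~\ref{hinge} to $\kappa=q_{n!\,l}$.
We obtain
$$
n!\sum_{i=1}^{l}\lambda_i\le n!\,l\kappa+n!\sum_i(\lambda_i-\kappa)_+\le n!\,l\kappa+\sum_{b=1}^{n!\,l}(q_b-\kappa)=\sum_{b=1}^{n!\,l}q_b .
$$
\end{proof}

Next, we add a correction term to Kouchnirenko's inequality $\mu\ge\nu$ between the Milnor number and the Newton number \cite{Kou}.

\begin{cor}
Let $f\in\mm^2$ be a convenient germ with an isolated singularity, $\nu(f)$ its Newton number and $\bb$ the ideal generated by the monomials in its Newton polyhedron.
Then we have
$$
\mu(f)\ge\nu(f)+n!\,p_g(f,\bb).
$$
\end{cor}

\begin{proof}
Take as the $g_i$ a set of monomial generators of $\bb$ which includes all monomials on the compact faces.
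A general $f_z$ is non-degenerate and has the same Newton polyhedron as $f$.
Hence $\mu(f_z)=\nu(f)$ by \cite{Kou}, and Theorem~\ref{main} applies.
\end{proof}

Finally, we give a relative form of the bound on the spectral genus, which covers plane curves as well.
The suspension argument is that of \cite{ErFr}.
Let $\JJ(f^{\theta})$ denote the multiplier ideal of $f$ with exponent $\theta$.

\begin{cor}
Let $f$, $f_z$ and $\bb$ be as in Theorem~\ref{main}, but allow $n\ge2$.
Then we have
$$
\mu(f)-\mu(f_z)\ge(n+1)!\int_0^1\dim\ \bb/\bigl(\bb\cap\JJ(f^{\theta})\bigr)\,d\theta
$$
for general $z$.
\end{cor}

\begin{proof}
Consider $f+w^m$ with a new variable $w$, and deform it by the same $g_i$.
The Milnor number drops by $(m-1)(\mu(f)-\mu(f_z))$.
The local ring of the hypersurface is $\bigoplus_{i=0}^{m-1}Rw^i$, and the adjoint ideal is compatible with this decomposition into eigenspaces of the covering group.
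A form of top degree extends to the resolution if and only if it is locally square integrable.
For $hw^i\,dx/w^{m-1}$ with $h\in R$, this condition says that $h\in\JJ(f^{(m-1-i)/m})$.
Hence Theorem~\ref{main} gives
$$
(m-1)\bigl(\mu(f)-\mu(f_z)\bigr)\ge(n+1)!\sum_{i=1}^{m-1}\dim\ \bb/\bigl(\bb\cap\JJ(f^{i/m})\bigr).
$$
We divide by $m$ and let $m\to\infty$.
\end{proof}

\end{document}
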